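\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\wh}{\widehat}
\newcommand{\sixj}[6]{\left\{\begin{matrix}#1&#2&#3\\#4&#5&#6\end{matrix}\right\}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\begin{document}

\title{Regge, Okamoto and Pl\"ucker}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Regge symmetry of the $6j$-symbols, signs included, from the
fact that reversing the order of the six Pl\"ucker coordinates is an isometry
of the Pl\"ucker quadric. The classical counterpart, passing from a plane in
$\IC^4$ to its complement, gives a short proof of Boalch's theorem that the
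Okamoto symmetry of Painlev\'e VI acts on tetrahedra as the Regge symmetry.
\end{abstract}

\maketitle

\section{Introduction}

A tensor product of three irreducible representations of $\SU(2)$ can be
decomposed in two orders, and the $6j$-symbols of Racah and Wigner compare the
results. Their six arguments label the edges of a tetrahedron, and relabelling
its vertices does not change the value. Regge \cite{Regge} read off from
Racah's summation formula a further identity,
\begin{equation}\label{eq:regge}
\sixj{a}{b}{e}{c}{d}{f}=\sixj{p-a}{p-b}{e}{p-c}{p-d}{f},
\qquad p=\frac{a+b+c+d}{2},
\end{equation}
which is not a relabelling. The same substitution acts on the edge lengths of
Euclidean tetrahedra (see Ponzano--Regge \cite{PR}, and Akopyan--Izmestiev
\cite{AI} for a proof by confocal quadrics).

Boalch \cite{Boalch} identified this action on tetrahedra with Okamoto's
symmetry of the sixth Painlev\'e equation. Guided by this, he obtained
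\eqref{eq:regge} without Racah's formula, leaving the sign conventions
implicit. His argument passes to $6j$-symbols of $\SU(3)$ by Howe duality, and
then pairs up coupling bases using Casimir operators and the Pieri and
Littlewood--Richardson rules. Other explanations of \eqref{eq:regge} go through
the quadratic algebra generated by two Casimir operators
(Granovskii--Zhedanov \cite{GZ}). For principal series over local fields,
Venkatesh and Wang \cite{VW} have found a larger symmetry group $W(D_6)$.

Our aim is to give simpler proofs of both of Boalch's results. The idea for
\eqref{eq:regge} is to treat $a,b,c,d$ on an equal footing. The multiplicity
space then consists of polynomials in the six minors $[ij]$ of a $2\times4$
matrix, and the Regge symmetry is the substitution
\begin{equation}\label{eq:sigma}
\sigma:\qquad [12]\leftrightarrow[34],\qquad [13]\leftrightarrow[24],\qquad
[14]\leftrightarrow[23].
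\end{equation}
The coupling bases are obtained from monomials by Gram--Schmidt, and $\sigma$
permutes the monomials and preserves their inner products. No coefficient, norm
or eigenvalue has to be computed, and the only representation theory needed is
Schur's lemma and the decomposition of a product of two irreducible
representations of $\SU(2)$.

The ingredients have a history. The polynomial model is that of Schwinger and
Bargmann \cite{Bargmann}, and the $\UU(4)$ action on it is studied by
Freidel--Livine \cite{FL}. Closest to our argument is the work of
Freidel--Hnybida \cite{FH}, who use the same monomials with the same labels.
Their explicit formulae for the coupling bases and the Hermitian form could
replace Propositions \ref{prop:gs} and \ref{prop:iso} below, at the price of
some generating function computations. The dictionary between polygons and
$2$-planes is due to Hausmann--Knutson \cite{HK}, and $\sigma$ is an instance
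of the classical duality of Grassmannians, studied on torus quotients and
weight spaces by Howard--Millson \cite{HM}. The view of Okamoto's symmetry as a
scalar shift of a larger matrix is Boalch's \cite{k2p}, and is a form of middle
convolution \cite{Filipuk}. We use a $4\times4$ matrix in place of his
$3\times3$ one, and check directly that the shift gives Okamoto's formula.

Section \ref{sec:back} fixes the definitions. Section \ref{sec:oka} treats the
Okamoto symmetry, and Section \ref{sec:regge} proves \eqref{eq:regge}. These
last two sections can be read independently.

\section{Background}\label{sec:back}

Let $G=\SU(2)$, and let $V_a$ be the space of homogeneous polynomials of degree
$a$ in $z=(\xi,\eta)\in\IC^2$. Elements of a tensor product of such spaces are
polynomials in several vectors $z_i=(\xi_i,\eta_i)$. The Hermitian form is
$\langle F_1,F_2\rangle=\int F_1\overline{F_2}\,d\gamma$, where $\gamma$ is the
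standard Gaussian measure. The brackets
$$[ij]=[z_i,z_j]=\xi_i\eta_j-\eta_i\xi_j$$
are $G$-invariant.

The Clebsch--Gordan rule says that $V_a\otimes V_b$ is the orthogonal sum of
one copy of $V_e$ for each $e=a+b-2k$ with $0\le k\le\min(a,b)$. We fix the
$G$-map $\iota^{ab}_e:V_e\to V_a\otimes V_b$ by its value on the highest weight
vector:
\begin{equation}\label{eq:cg}
\iota^{ab}_e(\xi^e)=[12]^k\,\xi_1^{a-k}\,\xi_2^{b-k}.
\end{equation}
The term containing $\xi_1^a$ has positive coefficient, so this is the usual
(Condon--Shortley) choice of sign. Let $v_e$ and $w_f$ be the unit vectors in
$\Hom_G(V_d,V_a\otimes V_b\otimes V_c)$ that are positive multiples of
$$(\iota^{ab}_e\otimes1)\circ\iota^{ec}_d\qquad\text{and}\qquad
(1\otimes\iota^{bc}_f)\circ\iota^{af}_d$$
respectively, or zero if these maps do not exist. The non-zero $v_e$ form an
orthonormal basis, as do the non-zero $w_f$. These are the two coupling bases,
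and by definition
\begin{equation}\label{eq:6j}
\sixj{a}{b}{e}{c}{d}{f}=
\frac{(-1)^p\,\langle v_e,w_f\rangle}{\sqrt{(e+1)(f+1)}}.
\end{equation}
As in \cite{Boalch}, the labels are twice the spins. A symbol is zero if its
labels are not all non-negative integers.

Since $V_d$ is self-dual, sending $T$ to $F=T([z,z_4]^d)$ identifies this space
of maps with
$$M_{abcd}=(V_a\otimes V_b\otimes V_c\otimes V_d)^G.$$
The identification is unitary up to a positive constant, which we absorb. One
recovers $T(\xi^d)$ from $F$ by setting $z_4=(0,1)$, which turns $[i4]$ into
$\xi_i$.

We turn to Painlev\'e VI. Fix $t\ne0,1$ and put $(t_1,t_2,t_3)=(0,t,1)$. The
equation governs the isomonodromic deformations of Fuchsian systems
$d/ds-\sum_1^3A_i/(s-t_i)$ with traceless $2\times2$ residues $A_i$. Put
$A_4=-(A_1+A_2+A_3)$, let $\pm\theta_i/2$ be the eigenvalues of $A_i$, and set
$$\phi=\frac12\sum_{i=1}^4\theta_i,\qquad \wh A_i=A_i+\frac{\theta_i}{2},\qquad
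\wh A(s)=\sum_{i=1}^3\frac{\wh A_i}{s-t_i}.$$
Thus $\det\wh A_i=0$ and $\sum_1^4\wh A_i=\phi$.

A generic system is determined up to conjugation by $\theta$ and two further
coordinates $x,y$ \cite[Appendix C]{JM}. In a basis where
$A_4=\diag(\theta_4,-\theta_4)/2$, the number $y$ is the zero of the upper
right entry of $\wh A(s)$, and $-x$ is the lower right entry of $\wh A(y)$.
Equivalently, there is a non-zero $u\in\IC^2$ with
\begin{equation}\label{eq:xy}
\wh A_4u=0,\qquad \wh A(y)u=-xu.
\end{equation}
These are the coordinates used in \cite{Boalch}. The Okamoto transformation
\cite{Okamoto} (the reflection $s_2$ of \cite{NY}) is the birational map
\begin{equation}\label{eq:oka}
(\theta_i,\ x,\ y)\longmapsto(\theta_i-\phi,\ x,\ y+\phi/x).
\end{equation}
It takes solutions of Painlev\'e VI to solutions, but we will need only the
formula.

\section{Okamoto and complementary planes}\label{sec:oka}

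We first rewrite \eqref{eq:oka} without coordinates. Suppose that $\phi\neq0$
and that no $\wh A_i$ vanishes. Write $\wh A_i=z_i\zeta_i$, a column times a
row. Let $Z$ be the $2\times4$ matrix with columns $z_i$, and $Y$ the
$4\times2$ matrix with rows $\zeta_i$. Then $ZY=\phi$, so
$$P=YZ,\qquad P_{ij}=\zeta_iz_j,$$
is $\phi$ times a projection of rank two in $\IC^4$. Its diagonal entries are
the $\theta_i$.

The matrix $P'=P-\phi$ is $\phi'=-\phi$ times the complementary projection. It
therefore factors as $P'=Y'Z'$, with $Y',Z'$ of the same sizes as $Y,Z$ and
with $Z'Y'=\phi'$. The matrices $\wh A_i'=z_i'\zeta_i'$ have sum $\phi'$ and
traces $\theta_i'=\theta_i-\phi$. Hence $A_i'=\wh A_i'-\theta_i'/2$ are the
residues of a new system, which is well defined up to conjugation.

\begin{prop}\label{prop:shift}
The shift $P\mapsto P-\phi$ is the Okamoto transformation. More precisely,
suppose that $(x,y)$ satisfies \eqref{eq:xy}, that $x\neq0$, and that neither
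$y$ nor $y'=y+\phi/x$ lies in $\{0,t,1\}$. Then $(x,y')$ satisfies
\eqref{eq:xy} for the new system.
\end{prop}

\begin{proof}
Let $D_y=\diag\bigl(\frac1{y-t_1},\frac1{y-t_2},\frac1{y-t_3},0\bigr)$, so that
$\wh A(y)=ZD_yY$. The map $u\mapsto h=Yu$ identifies $\IC^2$ with the
$\phi$-eigenspace of $P$, and \eqref{eq:xy} becomes
$$Ph=\phi h,\qquad h_4=0,\qquad PD_yh=-xh.$$
Put $h'=xh+\phi D_yh$. Then $h'_4=0$, and $h_i'=xh_i(y'-t_i)/(y-t_i)$ for
$i\le3$. So $h'\neq0$ and $D_{y'}h'=xD_yh$. Also $Ph'=x\phi h-\phi xh=0$.
Therefore
$$P'h'=\phi'h',\qquad h'_4=0,\qquad
P'D_{y'}h'=x(PD_yh-\phi D_yh)=-xh',$$
which gives \eqref{eq:xy} for the new system.
\end{proof}

The shift thus agrees with \eqref{eq:oka}, and it remains meaningful at points
where the coordinates $x,y$ break down.

Now identify $\IR^3$ with the traceless Hermitian $2\times2$ matrices, with
$|A|^2=2\tr A^2$. A Hermitian triple $A_1,A_2,A_3$ gives the tetrahedron with
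vertices $0$, $A_1$, $A_1+A_2$, $A_1+A_2+A_3$. Its edge lengths are
$$(a,b,c,d,e,f)=(|A_1|,\,|A_2|,\,|A_3|,\,|A_4|,\,|A_1+A_2|,\,|A_2+A_3|).$$

\begin{thm}[Boalch]\label{thm:oka}
Let $A_1,A_2,A_3$ be traceless and Hermitian, with all $\theta_i>0$. Then their
Okamoto transform is represented by a Hermitian triple, whose tetrahedron has
edge lengths $(p-a,p-b,p-c,p-d,e,f)$.
\end{thm}

\begin{proof}
Here $\theta=(a,b,c,d)$ and $\phi=p$. Each $\wh A_i$ is positive semi-definite,
so we may take $Y=Z^*$, and $P/p$ is an orthogonal projection. Then $-P'=p-P$
is positive semi-definite too, so we may take $Y'=-Z'^*$. The $A_i'$ are then
Hermitian, with $|A_i'|=|P'_{ii}|=p-\theta_i$. Finally, since
$\tr\wh A_i\wh A_j=P_{ij}P_{ji}$, we have for $i\ne j$
$$2\tr(A_i+A_j)^2=(P_{ii}-P_{jj})^2+4P_{ij}P_{ji},$$
and likewise for the new system. Subtracting a scalar from $P$ does not change
the right-hand side, so $e$ and $f$ are preserved.
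\end{proof}

\section{The Regge symmetry from the Pl\"ucker quadric}\label{sec:regge}

\begin{thm}[Regge]\label{thm:regge}
The identity \eqref{eq:regge} holds for all integers $a,b,c,d,e,f\ge0$.
\end{thm}

By a \emph{monomial} we mean a product
$$m=\prod_{1\le i<j\le4}[ij]^{n_{ij}}.$$
It lies in $M_{abcd}$, where $a,b,c,d$ count the occurrences of the indices
$1,2,3,4$. Its total number of brackets is $p$. Let $e(m)$ count the brackets
that join $\{1,2\}$ to $\{3,4\}$, and $f(m)$ those that join $\{2,3\}$ to
$\{1,4\}$:
$$e(m)=n_{13}+n_{14}+n_{23}+n_{24},\qquad
f(m)=n_{12}+n_{13}+n_{24}+n_{34}.$$

The substitution $\sigma$ of \eqref{eq:sigma} replaces each pair of indices by
the complementary pair. An index that occurs in $a$ of the $p$ brackets of $m$
therefore occurs in $p-a$ brackets of $\sigma m$. Also
$$e(\sigma m)=e(m),\qquad f(\sigma m)=f(m).$$
So $\sigma$ acts on the six labels by Regge's rule. We need two further facts.

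\begin{prop}\label{prop:gs}
One has $v_e\neq0$ if and only if some monomial $m\in M_{abcd}$ has $e(m)=e$.
Any such $m$ is a positive multiple of $v_e$ plus a combination of the $v_{e'}$
with $e'<e$. The same holds for $w_f$ and $f(m)$.
\end{prop}

\begin{prop}\label{prop:iso}
For monomials $m_1,m_2\in M_{abcd}$ one has
$\langle\sigma m_1,\sigma m_2\rangle=\langle m_1,m_2\rangle$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:regge}]
If $M_{abcd}$ contains a monomial, then $p-a,\dots,p-d$ are non-negative
integers. So if they are not, both sides of \eqref{eq:regge} vanish. If they
are, $\sigma$ is a bijection from the monomials of $M_{abcd}$ to those of
$M_{p-a,\,p-b,\,p-c,\,p-d}$. By Proposition \ref{prop:gs}, the same values of
$e$ and $f$ then occur in the two spaces.

List one monomial of $M_{abcd}$ for each value of $e$, in increasing order. By
Proposition \ref{prop:gs}, the Gram--Schmidt process turns this list into the
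basis $(v_e)$. A second list gives $(w_f)$ in the same way. Applying $\sigma$
to the two lists gives lists of the same kind for the second space. By
Proposition \ref{prop:iso}, all inner products between the listed monomials are
unchanged. Hence so is $\langle v_e,w_f\rangle$. The remaining factor in
\eqref{eq:6j} is unchanged as well, because $p$ is the same on both sides.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gs}]
Let $e=a+b-2k$. For any $K(z_1,z_2)\in V_{a-k}\otimes V_{b-k}$ we have
\begin{equation}\label{eq:lead}
[12]^kK\equiv\iota^{ab}_e\bigl(K(z,z)\bigr)\quad\text{modulo the summands
$V_{e'}\subset V_a\otimes V_b$ with $e'<e$.}
\end{equation}
Indeed, both sides are equivariant in $K$. The top summand $V_e$ of
$V_{a-k}\otimes V_{b-k}$ is generated by $\xi_1^{a-k}\xi_2^{b-k}$, where they
agree by \eqref{eq:cg}. Every other summand is a $V_{e'}$ with $e'<e$, and
there both sides are $\equiv0$ by Schur's lemma.

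Now let $m\in M_{abcd}$ have $e(m)=e$, which means that $n_{12}=k$. Set
$z_4=(0,1)$ and apply \eqref{eq:lead} to $K=m/[12]^k$, regarding $z_3$ as a
parameter. With $l=n_{13}+n_{23}$, we find
$$K(z,z)=[z,z_3]^l\,\xi^{e-l}\,\xi_3^{c-l}=\iota^{ec}_d(\xi^d).$$
So the map corresponding to $m$ is $(\iota^{ab}_e\otimes1)\circ\iota^{ec}_d$
plus a combination of the $v_{e'}$ with $e'<e$, as claimed.

Conversely, if $v_e\neq0$, put $k=(a+b-e)/2$ and $l=(e+c-d)/2$. In the product
$$[12]^k\,[z,z_3]^l\,[z,z_4]^{e-l}\,[34]^{c-l},$$
replace $a-k$ of the $e$ occurrences of $z$ by $z_1$, and the other $b-k$ by
$z_2$. The result is a monomial $m\in M_{abcd}$ with $e(m)=e$.

For $w_f$ the argument is the same, with $z_2,z_3$ in place of $z_1,z_2$. This
time $k=n_{23}$ and $l=n_{12}+n_{13}$, and setting $z_2=z_3=z$ in $m/[23]^k$
gives $[z_1,z]^l\,\xi_1^{a-l}\,\xi^{f-l}=\iota^{af}_d(\xi^d)$. For the
converse, start from $[23]^k[z_1,z]^l[14]^{a-l}[z,z_4]^{f-l}$.
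\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:iso}]
Let $Z$ be the $2\times4$ matrix with columns $z_i$. The brackets are the
coordinates $q_{ij}$ of the wedge product $q\in\Lambda^2\IC^4=\IC^6$ of its two
rows. Such wedge products fill out the Pl\"ucker quadric
$$q_{12}q_{34}-q_{13}q_{24}+q_{14}q_{23}=0.$$
Let $S$ be the set of unit vectors on this quadric. Each is the wedge product
of an orthonormal pair, so $\UU(4)$ acts transitively on $S$, by isometries.
Hence $S$ is a compact manifold, and its normalised Riemannian volume $\mu$ is
its unique $\UU(4)$-invariant probability measure.

The function $H=m_1\overline{m_2}$ on $\IC^6$ satisfies $H(rq)=r^{2p}H(q)$ for
$r\ge0$. The Gaussian measure is invariant under $Z\mapsto Zg$ for
$g\in\UU(4)$. Averaging over $g$ therefore gives
$$\langle m_1,m_2\rangle=\int H(q)\,d\gamma
=\Bigl(\int|q|^{2p}\,d\gamma\Bigr)\int_SH\,d\mu .$$
The first factor depends only on $p$. As for the second, $\sigma$ permutes the
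coordinates of $\IC^6$ and preserves the equation of the quadric. So it is an
isometry of $S$, and it preserves $\mu$.
\end{proof}

\begin{rmk}
For example, $\sigma$ takes $[12][13][23]\in M_{2220}$ to
$[34][24][14]\in M_{1113}$. Both spaces are lines, and both monomials have
$e=f=2$. Thus $v_2=w_2$ in each, and both symbols equal $-1/3$.
\end{rmk}

\begin{rmk}
Up to the action of $\diag(i,-i,i,-i)\in\SU(4)$, the map $\sigma$ is the Hodge
star on $\Lambda^2\IC^4$, which sends a plane to its annihilator. So Theorems
\ref{thm:oka} and \ref{thm:regge} describe essentially one involution of the
Grassmannian of planes in $\IC^4$, acting on its points in the first case and
on its homogeneous coordinate ring in the second.
\end{rmk}

\end{document}
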